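\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Darmon points over genus fields]{Quaternionic Darmon points over genus fields: a direct comparison with Heegner points}
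\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo and Vigni proved that certain genus character combinations of quaternionic Darmon points on an elliptic curve have a global multiple. We give a shorter proof, in which no $p$-adic $L$-function appears. Waldspurger's formula yields a relation between four toric periods of a modular form of weight $k$, from which all normalizing constants cancel. As $k$ tends $p$-adically to $2$, these periods produce the logarithm of the Darmon point, the logarithm of a Heegner point and two integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve with multiplicative reduction at $p$, and let $K$ be a real quadratic field in which $p$ is inert. Assuming that the other bad primes split in $K$, Darmon \cite{Dar} constructed points of $E$ over the completion $K_p$ and conjectured that they are defined over ring class fields of $K$. Dasgupta \cite{Das} lifted them to modular Jacobians. M.~Greenberg \cite{Gr} recast the construction in group cohomology, so as to allow further inert primes. His points became unconditional with the isogeny theorem of \cite{LRV1} and \cite{DG}, and were studied in \cite{LRV2} under the name of \emph{Darmon points}.

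Their global nature is conjectural in general. For combinations weighted by genus characters it was established, under a sign condition, by Bertolini and Darmon \cite{BD3} for the original points and by Longo and Vigni \cite{LV} for the quaternionic ones; see \cite{GSS}, \cite{LMH} and \cite{Mok} for extensions. These proofs follow a common plan. One builds a $p$-adic $L$-function over $K$ from a Hida family of cohomology classes and factors it into two Mazur--Kitagawa $p$-adic $L$-functions. One then applies \cite[Theorem 5.4]{BD2}, which expresses the second derivative of one factor through a Heegner point. In the quaternionic case the factorization holds only up to an analytic function, whose value in weight $2$ must be shown to be a rational square.

In this article we compare the Darmon point with the Heegner point directly. We use no $p$-adic $L$-function, no quaternionic Hida family or control theorem, and not \cite[Theorem 5.4]{BD2}. We compute no Euler factor, and no constant has to be recognized as a square.

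To state the result, suppose that $E$ has square-free conductor $N=MDp$, that the discriminant $d_K$ is prime to $N$, and that
\begin{itemize}
\item the prime factors of $M$ split in $K$, while those of $Dp$ are inert;
\item $D>1$ has an even number of prime factors.
\end{itemize}
Let $f=\sum a_nq^n$ be the newform of $E$ and $w_{MD}$ its Atkin--Lehner eigenvalue at $MD$. A genus character $\chi$ of $K$ corresponds to a factorization $d_K=d_1d_2$ into discriminants, with quadratic characters $\chi_1,\chi_2$, and cuts out $H_\chi=\Q(\sqrt{d_1},\sqrt{d_2})$. Since $\chi_1\chi_2(p)=-1$, we may number the characters so that $\chi_1(p)=a_p$. Put
\[ P_\chi:=\sum_{\sigma}\chi(\sigma)P^\epsilon_{\psi_\sigma}\in E(K_p), \]
where $\sigma$ runs over the narrow class group of $K$ and the $P^\epsilon_{\psi_\sigma}$ are the Darmon points recalled in \S\ref{points}. We prove the main theorem of \cite{LV}, in the following form.

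\begin{theorem}\label{main}
Assume that $\chi_1(-MD)=\chi_2(-MD)=-w_{MD}$.
\begin{enumerate}
\item There is an integer $n\neq0$ such that $nP_\chi\in E\bigl(\Q(\sqrt{d_1})\bigr)^{\chi_1}\subset E(H_\chi)^\chi$.
\item This point has infinite order if and only if $L'(E/K,\chi,1)\neq0$.
\end{enumerate}
\end{theorem}

The proof uses two auxiliary quadratic characters $\chi_3,\chi_4$, of discriminants $d_3,d_4$, and the four fields $K_{ij}=\Q(\sqrt{d_id_j})$ with $i\in\{1,4\}$ and $j\in\{2,3\}$. They are arranged as follows.
\[
\begin{array}{l|cc}
 & \text{real} & \text{imaginary}\\ \hline
p\text{ inert} & K_{12}=K & K_{13}\\
p\text{ split} & K_{42} & K_{43}
\end{array}
\]
The two fields in column $j$ embed into the same quaternion algebra. The first row gives numbers $J_2,J_3\in K_p$ which are, up to $\Q^\times$, the logarithms of $P_\chi$ and of a Heegner point. The second row gives two integers $\rho_2,\rho_3$, which are toric periods of $f$. Let $g_m$ be newforms of level $MD$ and weight $2+\kappa p^m$ in the Hida family of $f$, where $\kappa$ is a suitable integer, and let $\Pi_{ij}(m)$ be the toric period of $g_m$ over $K_{ij}$. The two steps of the proof are the following (Theorems \ref{limits} and \ref{four}).

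\begin{theorem}\label{intro-limits}
There are $c_2,c_3\in\Q_p^\times$ such that, along a subsequence and for $j=2,3$,
\[ p^{-m}\Pi_{1j}(m)\longrightarrow\kappa c_jJ_j,\qquad \Pi_{4j}(m)\longrightarrow2c_j\rho_j. \]
\end{theorem}

\begin{theorem}\label{intro-four}
For every $m$ one has $\Pi_{12}(m)\Pi_{43}(m)=\pm\,\Pi_{42}(m)\Pi_{13}(m)$.
\end{theorem}

Theorem \ref{main} follows from three observations.
\begin{enumerate}
\item The unknown constants $c_j$ occur once on each side, so $J_2\rho_3=\pm\rho_2J_3$.
\item The integer $\rho_3$ is non-zero, and $\rho_2\neq0$ exactly when $L(E,\chi_2,1)\neq0$.
\item The Heegner point is global, and is non-torsion exactly when $L'(E,\chi_1,1)\neq0$.
\end{enumerate}
Because the $c_j$ cancel, the quaternionic forms attached to the $g_m$ need not vary analytically. Any non-zero limit will do, and compactness provides one. A single argument treats both columns.

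Several ideas are borrowed. Varying the weight and applying Waldspurger's formula is the idea of Bertolini and Darmon. Auxiliary twists are used in \cite{BD2} and \cite{LV}, and Darmon and Tornar\'{\i}a \cite{DT} remove unknown scalars by dividing by the Fourier coefficient at an auxiliary discriminant. The first limit in Theorem \ref{intro-limits} is a version of the derivative formulas of \cite{BD2}, \cite{BD3}, \cite{LV} and \cite{HM}. We obtain it by deforming a principal series to first order, as in \cite{GS}, \cite{DG} and \cite{GR}. The language of toric cycles is that of \cite{BG} and \cite{GMM}, Proposition \ref{conj} is a form of the usual functional equation argument (cf.\ \cite{BG}), and Lemma \ref{present} is a variant of a result of Barthel and Livn\'e \cite{BL}. What is new here is the way these are combined, through the four-term relation and the compactness argument.

\begin{remark}
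Besides the Jacquet--Langlands correspondence and the results needed to define Darmon points, we quote the non-vanishing of quadratic twists (\S\ref{aux}), the $p$-adic uniformization of Heegner points and the Gross--Zagier--Zhang formula (\S\ref{points}), the existence of the classical Hida family of $f$ (\S\ref{hida}), and Waldspurger's formula (\S\ref{wald}). All of these also underlie the earlier proof. No result of \cite{LV} is used.
\end{remark}

\section{Darmon points and Heegner points on elliptic curves}

Fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$. We regard $K_p$ as the unramified quadratic extension of $\Q_p$ and denote its conjugation by a bar. Let $q\in p\Z_p$ be the Tate period of $E$ and $\log_q$ the logarithm that vanishes at $q$. Through Tate's uniformization it induces $\log_E:E(K_p)\to K_p$. The kernel of $\log_E$ is the torsion subgroup, and
\begin{equation}\label{tate}
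\log_E(\bar P)=a_p\,\overline{\log_E(P)}.
\end{equation}
The hypothesis of Theorem \ref{main} is in force from now on.

\subsection{Auxiliary characters and quaternion algebras}\label{aux}

If $\eta$ is a quadratic character of conductor prime to $N$ with $\eta(-MD)=-w_{MD}$, then $L(E,\eta,s)$ has sign $-a_p\eta(p)$. In particular $L(E,\chi_1,1)=0$. Fix a prime $\ell_0\mid D$. Choose quadratic characters $\chi_3,\chi_4$, with $d_3$, $d_4$, $Nd_K$ pairwise coprime and $|d_3|,|d_4|>4$, such that
\begin{itemize}
\item $\chi_3=\chi_1$ at the primes dividing $MD/\ell_0$, and $\chi_3=-\chi_1$ at $-1$, $\ell_0$ and $p$;
\item $\chi_4=\chi_1$ at $-1$ and at the primes dividing $MD$, and $\chi_4(p)=-\chi_1(p)$;
\item $L(E,\chi_3,1)\neq0$ and $L(E,\chi_4,1)\neq0$.
\end{itemize}
The first two conditions force both signs to be $+1$. Such characters therefore exist by \cite[Theorem B]{FH}: among the quadratic twists of sign $+1$ with prescribed behaviour at finitely many places, infinitely many have non-zero central value. Let $\chi_{ij}$ be the genus character of $K_{ij}$ attached to $(\chi_i,\chi_j)$.

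We treat $j=2$ and $j=3$ together. Put $\delta:=\chi_j$, so that
\begin{equation}\label{delta}
\delta(p)=-a_p,\qquad\delta(-MD)=-w_{MD}.
\end{equation}
We also view $\delta=\prod_v\delta_v$ as an idele class character; then $\chi_{ij}$ is the composite of $\delta$ with the norm. If $j=2$, let $B$ be the indefinite quaternion algebra of discriminant $D$ and put $r:=1$. If $j=3$, let $B$ be the definite algebra of discriminant $\ell_0$ and put $r:=0$. Let $R\subset B$ be an Eichler order of level $MD/\mathrm{disc}(B)$. In both $K_{1j}$ and $K_{4j}$, the primes dividing $\mathrm{disc}(B)$ are inert and those dividing the level of $R$ are split.

\subsection{Homology and Hecke operators}

Identify $R\otimes\Z_p$ with $\mathrm M_2(\Z_p)$ and put $G:=\mathrm{PGL}_2(\Q_p)$. The vertices of the tree of $G$ are the homothety classes of lattices in $\Q_p^2$, and $v_0$ is the class of $\Z_p^2$. An oriented edge $e$ determines a ball $U_e\subset\PP^1:=\PP^1(\Q_p)$, the set of ends that it points to. Write $C(A)$ for the group of continuous functions $\PP^1\to A$, and $\cC\subset C(\Z_p)$ for the locally constant ones.

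Let $\cS$ be the free abelian group on $\hat B^{p,\times}/\hat\Q^{p,\times}\hat R^{p,\times}$, where the superscript $p$ means that the component at $p$ is omitted, and let $o\in\cS$ be the class of $1$. An element $b\in B_\A^\times$ acts on $\cS$ as left translation by $b^p$ times the sign
\[ s(b):=\delta_\infty(\nrd b_\infty)\,a_p^{\ord_p(\nrd b_p)}. \]
For a $G$-module $Y$ define
\[ \HH_n(Y):=H_n(B^\times/\Q^\times,\cS\otimes Y),\qquad\HH(Y):=\HH_r(Y). \]
The Hecke operators $T_\ell$ ($\ell\nmid N$) and the Atkin--Lehner involution $W_{MD}$ act on $\cS$ by right translations. Hence they act on these groups, functorially in $Y$.

By strong approximation, $\HH_n(Y)=H_n(\tilde\Gamma,Y\otimes s)$ with $\tilde\Gamma=R[1/p]^\times/\Z[1/p]^\times$. The group $\Gamma$ of elements of norm $1$ in $R[1/p]$ is dense in $\mathrm{SL}_2(\Q_p)$, and its image in $\tilde\Gamma$ has finite index. Suppose that $Y$ is compactly induced from a finitely generated module over the stabilizer of a vertex (respectively, an oriented edge). By Shapiro's lemma, $\HH_n(Y)$ is then finitely generated, and rationally it is the usual homology of $B$ of level $MD$ (respectively, $N$). By this we mean the homology of a finite class set if $r=0$, and the part of sign $\delta(-1)$ in the homology of a Shimura curve if $r=1$; the level includes the discriminant.

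\begin{lemma}\label{basic}
\begin{enumerate}
\item $\HH_0(\cC)=0$.
\item Some Hecke operator $\tau$ kills $\HH(\Z)$ and has eigenvalue $\tau(f)\neq0$ on $f$.
\item The linear forms $\HH(\cC)\to\Q_p$ on which every $T_\ell$ acts as $a_\ell$ form a line. Pull-back along $e\mapsto\one_{U_e}$ identifies it with the line attached to $f$ in level $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A ball is the disjoint union of $p^2$ of its $\Gamma$-translates. So the unit $p^2-1$ kills the class of its characteristic function.

(2) If $r=1$ then $\HH(\Z)$ is finite, because $\Gamma^{\rm ab}$ is finite \cite[Proposition 2.1]{LRV2}. If $r=0$, it is either finite or equal to $\Z$ with $T_\ell=\ell+1$. Take for $\tau$ a suitable multiple of $T_\ell-\ell-1$.

(3) Let $\mathcal V$ be the free $\Z_p$-module on the vertices, and $\mathcal E$ the free module on the oriented edges modulo the sums of opposite edges. There are exact sequences
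\[ 0\to\Z_p\to\cC\to\cC/\Z_p\to0,\qquad0\to\mathcal V\to\mathcal E\to\cC/\Z_p\to0. \]
Tensor their homology with $\Q_p$. In degrees $\leq r$, the eigenvalues of $f$ do not occur for $\Z_p$, nor for $\mathcal V$, since $f$ is new at $p$. The group $\HH(\mathcal E)$ is the part of the homology of level $N$ on which the Atkin--Lehner involution at $p$ acts as $-a_p$. There they occur exactly once, by the Jacquet--Langlands correspondence and multiplicity one.
\end{proof}

The argument for (3) works over $\Q$ as well. So the line is spanned by a Hecke eigenclass $\mu\in H^r(\tilde\Gamma,\mathcal M_0\otimes s)$, where $\mathcal M_0$ is the group of $\Z$-valued measures of total mass $0$ on $\PP^1$. Integration, additive or multiplicative, gives maps
\[ \mu:\HH\bigl(C(A)/A\bigr)\longrightarrow A\qquad(A=\Z/p^n,\ \Z_p,\ \Q_p^\times,\ K_p^\times) \]
that are compatible with continuous homomorphisms in $A$. We apply $\mu$ also to classes in $\HH(C(A))$. The Jacquet--Langlands correspondence reverses the Atkin--Lehner sign at each prime dividing $\mathrm{disc}(B)$, so
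\begin{equation}\label{AL}
\mu\circ W_{MD}=(-1)^{r+1}w_{MD}\,\mu.
\end{equation}

\subsection{Toric cycles}\label{toric}

Let $F$ be $K_{1j}$ or $K_{4j}$, with its genus character $\chi_F$. Choose an embedding $\psi:F\to B$ with $\psi^{-1}(R[1/p])=\cO_F[1/p]$, and use it to view $F$ inside $B$. It exists by the splitting conditions of \S\ref{aux} and strong approximation. For $F=K$ we take an optimal embedding of $\cO_K$ into $R$ with the orientation used to define $P_\chi$.

If $r=1$, let $\gamma_\psi$ be the image of the generator $>1$ of the units of norm $1$ modulo $\pm1$, and let $c_F$ be the $1$-chain $[\gamma_\psi]$. If $r=0$, let $c_F$ be the $0$-chain $1$. For $w\in Y$ fixed by $\cO_{F,p}^\times$ put
\[ Z_F(w):=\sum_t\chi_F(t)\;c_F\otimes to\otimes t_pw\ \in\HH(Y), \]
where $t\in\A_F^\times$ runs over representatives of the narrow class group. Each term is a cycle whose class depends only on the class of $t$. The map $Z_F$ is additive in $w$ and functorial in $Y$.

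We shall use the quadratic form
\[ Q(\bx):=\tfrac12\det\bigl(\bx,\psi(\sqrt{d_F})\bx\bigr),\qquad\bx=(x,y)\in\Q_p^2. \]
Conjugating $\psi$ by $g$ replaces $Q$ with $\det(g)\,Q\circ g^{-1}$. If $\Z_p^2$ is stable under $\cO_{F,p}$, then $Q$ is a unit times the norm form of $\cO_{F,p}$.

When $F=K_{4j}$, the prime $p$ splits. Choose a coordinate on $\PP^1$ in which $F_p^\times$ is the diagonal torus, and define the integer
\begin{equation}\label{rho}
\rho_j:=\mu\bigl(Z_F(\one_{\Z_p})\bigr).
\end{equation}
By Lemma \ref{basic}(3), it is a toric period of $f$ in level $N$.

\subsection{The points}\label{points}

Let $\Div$ be the group of divisors on $K_p-\Q_p$ and $\Div^0$ the subgroup of those of degree $0$. The rule $(z)-(z')\mapsto(x-zy)/(x-z'y)$ maps $\Div^0$ to $C(K_p^\times)/K_p^\times$, so $\mu$ induces a map $\HH(\Div^0)\to K_p^\times$. Let $\mathsf L$ be the image under $\mu$ of the connecting map $\HH_{r+1}(\Z)\to\HH(\Div^0)$. The group $\mathsf L$ is commensurable with $q^\Z$. For $r=1$ this is the theorem on which the definition of Darmon points rests (\cite[Theorem 7.16]{LRV1}, \cite{DG}); for $r=0$ it is part of the \v Cerednik--Drinfeld theory \cite{BD1}.

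For $\zeta\in\HH(\Div)$, the class $\tau\zeta$ lifts to some $\tilde\zeta\in\HH(\Div^0)$, and
\[ J(\zeta):=\tau(f)^{-1}\log_q\mu(\tilde\zeta)\in K_p \]
is independent of the lift. The map $J$ commutes with conjugation and satisfies the analogue of \eqref{AL}. Now let $F=K_{1j}$, let $z\in K_p-\Q_p$ be a fixed point of $F_p^\times$, and put
\[ J_j:=J\bigl(Z_F(z)\bigr). \]

\subsubsection*{Darmon points} Let $r=1$. The points of \cite{LRV2} and \cite{LV} are built from the restriction of $\mu$ to $\Gamma$, which has sign $\epsilon=\chi_1(-1)$ under conjugation by an element of $R$ of norm $-1$. (This conjugation is the action of the ideal $(\sqrt{d_K})$ on embeddings, so the other sign would make $P_\chi$ torsion.) One chooses a cochain $\beta$ on $\Gamma$ such that $\beta(\gamma\gamma')\beta(\gamma)^{-1}\beta(\gamma')^{-1}$ is congruent modulo $\mathsf L$ to the integral $d(\gamma,\gamma')$ of $(\gamma^{-1}z)-(z)$ against $\mu_{\gamma'}$. Then $P^\epsilon_\psi$ is the image of $\beta(\gamma_\psi)^\nu$ under a fixed isogeny $K_p^\times/\mathsf L\to E(K_p)$, where $\nu$ is the exponent of $\Gamma^{\rm ab}$.

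Write $\nu[\gamma_\psi]=\partial\sum n_l[\gamma_l|\gamma_l']$ in the bar complex. Then $\nu[\gamma_\psi]\otimes z$ is homologous to $-\sum n_l[\gamma_l']\otimes\bigl((\gamma_l^{-1}z)-(z)\bigr)$, whose integral is $\prod d(\gamma_l,\gamma_l')^{-n_l}\equiv\beta(\gamma_\psi)^\nu$. So $\log_EP_\psi^\epsilon$ is a fixed non-zero rational multiple of $J([\gamma_\psi]\otimes o\otimes z)$.

Next, represent the narrow ideal classes by finite ideles $t$ with $t_p=1$, and write $t\in a^{-1}\hat R^\times$ with $a\in B^\times$ of positive norm. The conjugates $\psi_\sigma$ of $\psi$ are by definition the embeddings $a\psi a^{-1}$. Translation by $a$ turns the $t$-th term of $Z_K(z)$ into $\chi(t)\,[\gamma_{a\psi a^{-1}}]\otimes o\otimes az$. Therefore
\begin{equation}\label{darmon}
\log_E(P_\chi)\in\Q^\times\cdot J_2.
\end{equation}

\subsubsection*{Heegner points} Let $r=0$ and $H':=\Q(\sqrt{d_1},\sqrt{d_3})\subset K_p$. By the \v Cerednik--Drinfeld theorem, $\Gamma$ uniformizes the Shimura curve of discriminant $\ell_0p$ and level $MD/\ell_0$ over $K_p$. Up to isogeny, the map from its Jacobian to $E$ is integration against $\mu$ followed by Tate's uniformization. The terms of $Z_{K_{13}}(z)$ correspond to the Galois conjugates of a point with complex multiplication by $\cO_{K_{13}}$ (\cite[\S\S4--5]{BD1}; see \cite[\S3.2]{FG} for a summary). Hence there is a Heegner point $\mathbf P\in E(H')^{\chi_{13}}$ with
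\begin{equation}\label{heegner}
\log_E(\mathbf P)\in\Q^\times\cdot J_3.
\end{equation}
By the Gross--Zagier--Zhang formula (\cite{Zh}, \cite[Theorem 1.5]{CST}), $\mathbf P$ has infinite order if and only if $L'(E/K_{13},\chi_{13},1)=L'(E,\chi_1,1)L(E,\chi_3,1)$ is non-zero. By the choice of $\chi_3$,
\begin{equation}\label{GZ}
J_3\neq0\iff L'(E,\chi_1,1)\neq0.
\end{equation}

\subsection{The action of conjugation}

\begin{proposition}\label{conj}
The numbers $J_2$ and $J_3$ lie in $\Q_p$.
\end{proposition}

\begin{proof}
Let $F=K_{1j}$ and choose $b\in B^\times$ with $btb^{-1}=\bar t$ for all $t\in F$. An element of $B_v^\times$ that induces conjugation on $F_v$ is unique up to $F_v^\times$. So we may write $b=un$ with $u\in\A_F^\times$, $n_\infty=b$ and $n_\ell$ chosen as follows.
\begin{itemize}
\item If $\ell\nmid MD$, then $n_\ell$ is conjugation on an $\cO_{F,\ell}$-stable lattice, which is free of rank one. It has norm $-1$, and we can take it in $R_\ell^\times$ if $\ell\neq p$.
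\item If $\ell\mid MD$, then $n_\ell$ is an Atkin--Lehner element, with $\ord_\ell(\nrd n_\ell)=1$. It is a uniformizer of $B_\ell$ in the inert case and an antidiagonal matrix in the split case.
\end{itemize}
The product formula $\delta(\nrd b)=1$ gives $\chi_F(u)=\delta(\nrd n)=\delta_\infty(\nrd b)\,\delta(-MD)$. Moreover $no=\delta_\infty(\nrd b)\,W_{MD}o$ and $n_pz=\bar z$.

Now $b$ acts trivially on homology, and it inverts $\gamma_\psi$ if $r=1$. Since $bt=\bar tun$ and $\chi_F(\bar t)=\chi_F(t)$, we get
\[ Z_F(z)=(-1)^r\sum_t\chi_F(t)\;c_F\otimes\bar tu\,no\otimes(\bar tu)_p\bar z=(-1)^r\delta(-MD)\,W_{MD}Z_F(\bar z). \]
Apply $J$. By \eqref{delta} and \eqref{AL} the signs multiply to $+1$, so $J_j=\bar J_j$.
\end{proof}

\section{Limit formulas for toric periods}

\subsection{Hida families}\label{hida}

There are $\Z_p$-valued analytic functions $a_n(k)$ on a $p$-adic neighbourhood of $2$, with $a_n(2)=a_n$, that have the following property. For integers $k>2$ in this neighbourhood with $k\equiv2\pmod{2(p-1)}$, the series $\sum a_n(k)q^n$ is the ordinary $p$-stabilization of a newform of weight $k$ on $\Gamma_0(MD)$. For $p\geq5$, the case considered in \cite{LV}, see \cite{Hi} and \cite[\S1.2]{BD2}; for any $p$, see \cite[\S B5]{Col}.

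Let $\kappa>0$ be divisible by $2(p-1)$ and by a large power of $p$. For $m\geq1$ put
\[ k=2+\kappa p^m,\qquad h=(k-2)/2, \]
and let $g_m$ be the newform of weight $k$. Define a character $\xi_m:\Q_p^\times\to\Z_p^\times$ by $\xi_m(u)=u^h$ for $u\in\Z_p^\times$ and $\xi_m(p)=a_p\cdot a_p(k)$. If the power of $p$ in $\kappa$ is large enough, then each $\xi_m(t)$ is the value at $X=p^m$ of a series in $1+X\Z_p[\![X]\!]$ that does not depend on $m$. Hence
\begin{equation}\label{taylor}
\xi_m\equiv1+p^m\lambda\pmod{p^{2m}}
\end{equation}
for a continuous homomorphism $\lambda:\Q_p^\times\to\Z_p$, which equals $\frac\kappa2\log$ on $\Z_p^\times$.

\subsection{Polynomials and principal series}

The group $G$ acts on homogeneous polynomials of degree $2h$ over $\Q_p$ by $gP=\det(g)^hP\circ g^{-1}$. Let $P_{v_0}$ be the lattice of polynomials with coefficients in $\Z_p$, and set $P_{gv_0}:=gP_{v_0}$. Define
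\[ \cP_m:=\bigoplus_vP_v,\qquad T[P,v]:=\sum_{v'\text{ adjacent to }v}[p^hP,v'], \]
where $[P,v]$ denotes $P\in P_v$ placed at the vertex $v$. Put
\[ \theta:=\xi_m(p)+p^{k-1}\xi_m(p)^{-1}=a_p\cdot a_p(g_m),\qquad\bar\cP_m:=\cP_m/(T-\theta)\cP_m. \]

Let $I_m$ be the module of continuous functions $\varphi:\Q_p^2-\{0\}\to\Z_p$ with $\varphi(t\bx)=\xi_m(t)^2\varphi(\bx)$, on which $G$ acts by $g\varphi=\xi_m(\det g)\,\varphi\circ g^{-1}$. By \eqref{taylor},
\begin{equation}\label{same}
I_m/p^n=\cC/p^n\qquad(n\leq m).
\end{equation}
Let $\pi:\cP_m\to I_m$ be the $G$-map such that $\pi[P,v_0]$ agrees with $P$ on the primitive vectors of $\Z_p^2$.

\begin{lemma}\label{present}
The map $T-\theta$ is injective, $\bar\cP_m$ is torsion-free, and $\pi$ induces isomorphisms $\bar\cP_m/p^n\simeq I_m/p^n$ for all $n$.
\end{lemma}

\begin{proof}
Let $g\in\mathrm M_2(\Z_p)$ have determinant $p$. The component of $T[P,v_0]$ at $gv_0$ is $g[P\circ g,v_0]$. At a primitive vector $\bx$, its image under $\pi$ has the value $\xi_m(p)P(\bx)$ if $\bx\in g\Z_p^2$, and $p^{k-2}\xi_m(p)^{-1}P(\bx)$ otherwise. The first case occurs for exactly one of the $p+1$ neighbours of $v_0$. Thus $\pi T=\theta\pi$.

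Since $\theta\equiv1\pmod p$ and $\cP_m$, $I_m$ are torsion-free, all the assertions follow once we show that
\[ 0\longrightarrow\cP_m/p\xrightarrow{\,T-1\,}\cP_m/p\overset\pi\longrightarrow\cC/p\longrightarrow0 \]
is exact. For $g=\mathrm{diag}(p,1)$ we have $P\circ g\equiv P(0,1)y^{2h}\pmod p$. Let $e$ be the edge from $v_0$ to $gv_0$ and put $\langle e\rangle:=g[y^{2h},v_0]\in\cP_m/p$. As $h>0$ and $(p-1)\mid h$, equivariance defines $\langle e\rangle$ for every oriented edge. The congruence shows that $T[P,v]$ is a combination of the $\langle e\rangle$ with $e$ leaving $v$. It also gives
\[ T\langle e\rangle=\sum_{e'}\langle e'\rangle,\qquad\pi\langle e\rangle=\one_{U_e}, \]
where $e'$ runs over the $p$ edges that continue $e$ without backtracking.

In particular, $T^n[P,v]$ is supported at distance $n$ from $v$. So $T$ fixes no non-zero element of finite support, and $T-1$ is injective. Modulo the image of $T-1$, any given element is, for all large $n$, a combination of the $\langle e\rangle$ with $e$ pointing away from $v_0$ and ending at distance $n$ from it. The corresponding balls $U_e$ partition $\PP^1$. Their characteristic functions are therefore linearly independent, and as $n$ varies they span $\cC/p$. This proves exactness.
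\end{proof}

\subsection{Passage to weight two}

The space $\HH(\cP_m)\otimes\Q_p$ is the homology of $B$ of level $MD$ and weight $k$. On it, $T$ is $a_p$ times the classical Hecke operator at $p$, because of the sign $s$. By the Jacquet--Langlands correspondence (and \cite{MS} if $r=1$), there is a non-zero linear form
\[ \Phi_m:\HH(\cP_m)\longrightarrow\Z_p, \]
unique up to a scalar, on which $T$ acts as $\theta$ and $T_\ell$ as $\ell^{-h}a_\ell(g_m)$. The latter eigenvalues tend to $a_\ell$ as $m\to\infty$. We scale $\Phi_m$ so that it is \emph{surjective}.

The finitely generated module $\HH_0(\bar\cP_m)$ vanishes, because its reduction modulo $p$ is $\HH_0(\cC/p)=0$. So $T-\theta$ is surjective on the finitely generated module $\HH_0(\cP_m)$, and hence bijective. The long exact sequences in homology and Lemma \ref{present} now give
\[ \HH(\bar\cP_m)=\HH(\cP_m)/(T-\theta),\qquad\HH(\bar\cP_m)/p^n=\HH(I_m/p^n). \]
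Consequently $\Phi_m$ induces compatible surjections $\HH(I_m/p^n)\to\Z/p^n$, which we still call $\Phi_m$. In view of \eqref{same}, any $\zeta\in\HH(C(\Z_p))$ has a value $\Phi_m(\zeta)\in\Z/p^m$.

\begin{proposition}\label{compact}
Every infinite set of integers $m$ contains a sequence for which there is $c_j\in\Q_p^\times$ with $\Phi_m(\zeta)\to c_j\,\mu(\zeta)$ for all $\zeta\in\HH(C(\Z_p))$.
\end{proposition}

\begin{proof}
The group $\HH(\cC/p^n)$ is finite, being equal to $\HH(\bar\cP_m)/p^n$ for $m\geq n$. By a diagonal argument we may assume that, for each $n$, the surjections $\Phi_m:\HH(\cC/p^n)\to\Z/p^n$ are eventually constant in $m$. Their limit is a linear form on $\HH(C(\Z_p))$ on which $T_\ell$ acts as $a_\ell$.

By Lemma \ref{basic}(1), the maps $\HH(\cC)\to\HH(\cC/p^n)$ are onto. Taking $n=1$ shows that the limit is non-zero on $\HH(\cC)$, so it equals $c_j\mu$ there with $c_j\neq0$, by Lemma \ref{basic}(3). Modulo $p^n$, both the limit and $\mu$ factor through $\HH(\cC/p^n)$. The same surjectivity, for all $n$, therefore extends the equality to $\HH(C(\Z_p))$.
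\end{proof}

From now on $m$ runs through a sequence as in the proposition, the same for $j=2$ and $j=3$.

\subsection{Limits of periods}

For $F=K_{ij}$, let $v$ be the vertex of a lattice stable under $\cO_{F,p}$. If $i=4$, take the standard lattice for the coordinate chosen in \S\ref{toric}. Then $Q^h\in P_v$, and the toric period of $g_m$ is
\[ \Pi_{ij}(m):=\Phi_m\bigl(Z_F([Q^h,v])\bigr)\in\Z_p. \]

\begin{theorem}\label{limits}
One has $\Pi_{4j}(m)\to2c_j\rho_j$ and $p^{-m}\Pi_{1j}(m)\to\kappa c_jJ_j$.
\end{theorem}

\begin{proof}
Suppose first that $i=4$. In the chosen coordinate, $Q$ is a unit multiple of $xy$. On primitive vectors, $Q^h$ is congruent modulo $p^m$ to $1$ where $Q$ is a unit and to $0$ elsewhere. Therefore
\[ \pi[Q^h,v]\equiv\one_{\Z_p^\times}=\one_{\Z_p}-\varpi\one_{\Z_p}\pmod{p^m},\qquad\varpi=\mathrm{diag}(p,1)\in F_p^\times. \]
Substituting $t\varpi^{-1}$ for $t$ in the definition of $Z_F$ and using \eqref{delta}, we find $Z_F(\varpi w)=\delta(p)a_pZ_F(w)=-Z_F(w)$. Hence $\Pi_{4j}(m)\equiv2\Phi_m(Z_F(\one_{\Z_p}))$ modulo $p^m$, and Proposition \ref{compact} gives the first limit.

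Now let $i=1$. If $v=v_0$, then $Q$ takes unit values on primitive vectors, so
\begin{equation}\label{inert}
\pi[Q^h,v]=\xi_m\circ Q.
\end{equation}
By equivariance this holds for any $v$.

Let $\cF$ be the multiplicative group of continuous functions $\varphi:\Q_p^2-\{0\}\to\Q_p^\times$ that are homogeneous of some even degree $2d$, with the action $g\varphi=\det(g)^d\varphi\circ g^{-1}$. The map $\varphi\mapsto d$ gives an exact sequence
\[ 1\longrightarrow C(\Q_p^\times)\longrightarrow\cF\longrightarrow\Z\longrightarrow0, \]
and $Q\in\cF$ is fixed by $F_p^\times$. By \eqref{taylor}, the formula
\[ \iota_m(\varphi):=d+p^m\,\lambda\circ\varphi \]
defines a homomorphism of $G$-modules $\iota_m:\cF\to I_m/p^{2m}$. By \eqref{inert}, it sends $Q$ to $\pi[Q^h,v]$. On $C(\Q_p^\times)$ it is $\lambda$ followed by the multiplication $p^m:\cC/p^m=I_m/p^m\to I_m/p^{2m}$. So if $\zeta\in\HH(\cF)$ is the image of $\zeta_0\in\HH(C(\Q_p^\times))$, then $\Phi_m(\iota_m\zeta)\equiv p^m\Phi_m(\lambda\zeta_0)$ modulo $p^{2m}$. Proposition \ref{compact} yields
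\begin{equation}\label{first}
p^{-m}\Phi_m(\iota_m\zeta)\longrightarrow c_j\,\lambda\bigl(\mu(\zeta_0)\bigr).
\end{equation}

We apply \eqref{first} twice. To compare with divisors we use the $G$-map $\Div\to\cF/\Q_p^\times$ that sends $(z')$ to $(x-z'y)(x-\bar z'y)$. It preserves $d$, and on $\Div^0$ it has the effect of replacing the integral by its norm from $K_p$ to $\Q_p$.

First take $\zeta=0$ and $\zeta_0$ in the image of the connecting map from $\HH_{r+1}(\Z)$. The elements $\mu(\zeta_0)$ obtained in this way are the norms of the elements of $\mathsf L$, and \eqref{first} shows that $\lambda$ kills them. Thus $\lambda(q)=0$, that is, $\lambda=\frac\kappa2\log_q$.

Next take $\zeta=\tau Z_F(Q)$, which has a lift $\zeta_0$ because $\tau$ kills $\HH(\Z)$. Since $Q$ is a constant multiple of $(x-zy)(x-\bar zy)$, the classes $\zeta$ and $\tau Z_F(z)$ have the same image in $\HH(\cF/\Q_p^\times)$. The images of their lifts differ by a class coming from $\HH_{r+1}(\Z)$, which $\log_q\circ\mu$ kills. With Proposition \ref{conj} this gives
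\[ \lambda\bigl(\mu(\zeta_0)\bigr)=\tfrac\kappa2\,\tau(f)\,(J_j+\bar J_j)=\kappa\,\tau(f)J_j. \]
On the other hand, $\Phi_m(\iota_m\zeta)\equiv\tau_m\Pi_{1j}(m)$ modulo $p^{2m}$, where $\tau_m$ is the eigenvalue of $\tau$ on $\Phi_m$. As $\tau_m\to\tau(f)\neq0$, the second limit follows from \eqref{first}.
\end{proof}

\section{Central values of $L$-functions}

\subsection{Waldspurger's formula}\label{wald}

Let $g$ be a newform of weight $k=2h+2$ on $\Gamma_0(N')$, where $N'$ is $MD$ or $N$. Let $\Phi\neq0$ be a linear form with the Hecke eigenvalues of $g$ on the homology of $B$ of level $N'$ and weight $k$.

The coefficient module has a $B^\times$-stable $\Q$-structure. Indeed, it is a quotient of the $h$-th symmetric power of the elements of trace zero in $B$, and $Q^h$ is the image of $\psi(\sqrt{d_F})^h$. By multiplicity one we can scale $\Phi$ so that its values on rational cycles lie in the totally real field $\Q(g)$.

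\begin{theorem}[Waldspurger's formula]\label{W}
There is a constant $\Omega\neq0$, depending only on $\Phi$, with the following property. Let $F$ be a quadratic field, real if $r=1$ and imaginary of discriminant $<-4$ if $r=0$. Suppose that the primes dividing $\mathrm{disc}(B)$ are inert in $F$ and that the other primes dividing $N'$ split. Let $(\eta,\delta)$ define a genus character of $F$, and let $\Pi$ be the value of $\Phi$ on the corresponding toric cycle with coefficient $Q^h$. Then
\[ \Pi^2=\Omega\,|d_F|^{(k-1)/2}\,L(g,\eta,k/2)\,L(g,\delta,k/2). \]
\end{theorem}

This is a special case of \cite[Theorem 1.8]{CST}. The real case is \cite[Theorem 5.4.1]{Po} and the imaginary case is in \cite{Xue}; see \cite{Mol} for a homological formulation. The references compute $|\Pi|^2$, which is $\Pi^2$ because $\Pi$ is real. They give the factor $|d_F|^{1/2}$ for an archimedean test vector of fixed size, and $Q^h$ is $|d_F|^{h/2}$ times such a vector. The value of $\Omega$ plays no role below.

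Apply the theorem to $f$ and $K_{4j}$. Since $L(E,\chi_3,1)$ and $L(E,\chi_4,1)$ are non-zero, the integers \eqref{rho} satisfy
\begin{equation}\label{nonzero}
\rho_3\neq0,\qquad\qquad\rho_2\neq0\iff L(E,\chi_2,1)\neq0.
\end{equation}

\subsection{A relation between four periods}

\begin{theorem}\label{four}
For every $m$ one has $\bigl(\Pi_{12}(m)\Pi_{43}(m)\bigr)^2=\bigl(\Pi_{42}(m)\Pi_{13}(m)\bigr)^2$.
\end{theorem}

\begin{proof}
The identity is unaffected by rescaling either of the two forms $\Phi_m$, so we may normalize them as in \S\ref{wald}. Let $\Omega_2$ and $\Omega_3$ be their constants. By Theorem \ref{W}, both sides are equal to
\[ \Omega_2\,\Omega_3\,|d_1d_2d_3d_4|^{(k-1)/2}\prod_{l=1}^4L(g_m,\chi_l,k/2).\qedhere \]
\end{proof}

\section{Rationality of Darmon points}

\begin{theorem}\label{compare}
One has $\rho_3J_2=\pm\rho_2J_3$.
\end{theorem}

\begin{proof}
Divide the identity of Theorem \ref{four} by $p^{2m}$ and pass to the limit. By Theorem \ref{limits},
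\[ (2\kappa c_2c_3)^2(J_2\rho_3)^2=(2\kappa c_2c_3)^2(\rho_2J_3)^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first locate the Heegner point $\mathbf P\in E(H')^{\chi_{13}}$. By \eqref{heegner} and Proposition \ref{conj}, its logarithm lies in $\Q_p$. By \eqref{tate}, the Frobenius at $p$ therefore acts on $\mathbf P$ as $a_p=\chi_1(p)$, modulo torsion. Since $p$ is inert in $K_{13}$, this Frobenius and $\Gal(H'/K_{13})$ generate $\Gal(H'/\Q)$. The character $\chi_1$ restricts to $\chi_{13}$ on the latter subgroup. So, after replacing $\mathbf P$ with a non-zero multiple, we have $\mathbf P\in E\bigl(\Q(\sqrt{d_1})\bigr)^{\chi_1}\subset E(H_\chi)^\chi$.

As $\rho_3\neq0$, Theorem \ref{compare} together with \eqref{darmon} and \eqref{heegner} gives
\[ \log_E(P_\chi)=c\,\rho_2\log_E(\mathbf P)\qquad\text{for some }c\in\Q^\times. \]
The kernel of $\log_E$ is torsion, so $nP_\chi$ is an integral multiple of $\mathbf P$ for some $n\neq0$. This proves (1).

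The same formula shows that $P_\chi$ has infinite order if and only if $\rho_2J_3\neq0$. By \eqref{GZ} and \eqref{nonzero}, this means that $L'(E,\chi_1,1)L(E,\chi_2,1)\neq0$. Finally, $L(E/K,\chi,s)=L(E,\chi_1,s)L(E,\chi_2,s)$ and $L(E,\chi_1,1)=0$, so this product is $L'(E/K,\chi,1)$. This proves (2).
\end{proof}

\begin{remark}
The version in \cite[Theorem 5.1]{LV} also asserts that $\log_E(P_\chi)$ is a non-zero rational multiple of $\log_E(\mathbf P_\chi)$, for a point $\mathbf P_\chi\in E(H_\chi)^\chi$ that has infinite order exactly when $L'(E/K,\chi,1)\neq0$. This holds with $\mathbf P_\chi=\rho_2\mathbf P$.
\end{remark}

\end{document}
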